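# A SHORT PROOF OF THE RELAXATION TIME BOUNDS FOR *L*-REVERSAL CHAINS

Claude

*Autonomous unpublished manuscript*

Cancrini, Caputo and Martinelli showed that Durrett's $L$-reversal chain on the $n$-cycle has relaxation time of order $n\vee n^3/L^3$. We give a short, self-contained proof of their theorem, valid for all $n\ge 2$ and $1\le L\le n$. The letters are revealed one vertex at a time, and each martingale increment is written in terms of the increments of subsystems made of at most two blocks. The upper bound then follows from Pythagoras' theorem, the triangle inequality and averaging. No eigenvalue is computed, there is no recursion on the size of the system, and the block length need not divide $n$.

## 1. Introduction, models and results

The $L$-reversal chain was proposed by Durrett [6] to describe how inversions of bounded length scramble the genes of a chromosome. Let $V=\{1,\dots,n\}$ be the vertex set of the $n$-cycle. A configuration $\eta$ is a bijection from $V$ to a set of $n$ letters. For $x\in V$ and $1\le h\le n$, the reversal $r_{x,h}$ is the permutation of $V$ given by

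$$r_{x,h}(x+t)=x+h-t \pmod n,\qquad 0\le t\le h,$$

all other vertices being fixed. (For $h=n$ this is the reflection of the cycle about $x$.) At rate one, the chain draws $x\in V$ and $h\in\{1,\dots,L\}$ independently and uniformly, and replaces $\eta$ by $\eta\circ r_{x,h}$. The uniform measure $\nu$ on configurations is reversible.

Durrett conjectured that the mixing time has order $(n\vee n^3/L^3)\log n$, where $\vee$ denotes the maximum. He proved the lower bound, and obtained the upper bound $O((n^3/L^2)\log n)$ from a comparison with random transpositions. Morris [8] later came within a factor $\log^2 n$ of the conjecture. Our subject is the corresponding problem for the spectral gap, which was solved by Cancrini, Caputo and Martinelli [2].

Write $\|\cdot\|$ for the norm of $L^2(\nu)$ and $\operatorname{Var}$ for the variance under $\nu$. A permutation $g$ of $V$ acts on functions by $(gf)(\eta)=f(\eta\circ g)$. The Dirichlet form and the relaxation time of the chain are

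$$\mathcal E(f,f)=\frac1{2nL}\sum_{x\in V}\sum_{h=1}^L\|r_{x,h}f-f\|^2,\qquad \tau(n,L)=\sup_{f\text{ nonconstant}}\frac{\operatorname{Var}(f)}{\mathcal E(f,f)}. \tag{1}$$

We prove the main theorem of [2] in the following explicit form. The constants have not been optimized.

**THEOREM 1.1.** *For all $n\ge2$ and $1\le L\le n$,*

$$\frac n6\vee\frac{n^3}{8\pi^2L^3}\;\le\;\tau(n,L)\;\le\;2304\,n+9216\,\frac{n^3}{L^3}. \tag{2}$$

*In particular, $\tau(n,L)$ is within a universal constant factor of $n\vee n^3/L^3$.*

The difficulty lies in the upper bound. The proof in [2] rests on the spectral gap of an auxiliary chain that reshuffles the union of two random blocks of vertices. That gap is obtained in four stages:

1. the diagonalization of a two-block kernel;
2. a spectral estimate for an average of projections, in the manner of Carlen, Carvalho and Loss [4];
3. a recursion on the number of blocks;
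4. an extension to block lengths that do not divide $n$.

Caputo [3] later showed how to replace recursions of this kind by a reduction to three components, whose gap must still be estimated. His conjecture on hypergraph shuffles would reduce the block problem to the motion of one letter, but to our knowledge it has been proved only in special cases; see [1].

We replace all four stages by Proposition 2.2, which follows directly from an identity between sums of transpositions. It does not give the exact gap of the auxiliary chain, but the theorem does not require it. The proof also dispenses with the two outside results used in [2], namely the gaps of random and of adjacent transpositions, and small values of $L$ need no separate treatment.

As observed in [2], Theorem 1.1 also settles the case of geometrically distributed lengths. For $\theta\in(0,1)$, put $p_\theta(h)=\theta^{h-1}/Z$ with $Z=\sum_{h=1}^n\theta^{h-1}$, and let $\tau_\theta(n)$ be the relaxation time associated with

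$$\mathcal E_\theta(f,f)=\frac1{2n}\sum_{x\in V}\sum_{h=1}^np_\theta(h)\,\|r_{x,h}f-f\|^2. \tag{3}$$

**THEOREM 1.2.** *There is a universal constant $C$ such that, for all $n\ge2$ and $\theta\in(0,1)$,*

$$C^{-1}\big(n\vee[n(1-\theta)]^3\big)\le\tau_\theta(n)\le C\big(n\vee[n(1-\theta)]^3\big).$$

The form displayed in [2] has the weights $(1-\theta)\theta^{h-1}$, and so equals $(1-\theta^n)\mathcal E_\theta$. This factor affects only the constants when $n(1-\theta)\ge1$. The weights must be normalized as in (3) for the statement to remain true as $\theta\to1$ with $n$ fixed.

Section 2 proves the upper bounds, and Section 3 the lower bounds.

## 2. Upper bounds

We keep the geometric plan of [2]. The cycle is cut into $N$ blocks of length $\ell$, with $\ell$ comparable to $L$, and the variance is bounded by conditional variances on pairs of blocks. Reversals then bring the two blocks of a pair next to each other, which accounts for the term $n^3/L^3$. Two adjacent blocks are handled through transpositions, which accounts for the term $n$. The averaging over the length and position of the blocks is also taken from [2].

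The new part is the first step. Decomposing a variance into martingale increments is a classical method, see Lu and Yau [7], and the formula for one increment comes from the Fisher–Yates construction of a uniform permutation. The closest precedent is Morris's entropy argument [8], which also reveals one card at a time and exchanges it with a uniformly chosen unrevealed card.

Our observation is that the sum of transpositions in this formula can be split according to blocks. Each piece is then, up to a projection and a scalar, a martingale increment *of the subsystem on at most two blocks*. The squared norms of these increments can be summed inside the subsystem. A pair of blocks is therefore paid for once, rather than once for each of $\ell$ vertices.

### 2.1. Setting and notation

Fix a function $f$ throughout this section. Permutations of $V$ act on $L^2(\nu)$ by isometries, and $g(g'f)=(gg')f$. For $B\subset V$, let $S_B$ be the group of permutations fixing every vertex outside $B$, and set

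$$P_B=\frac1{|B|!}\sum_{g\in S_B}g .$$

This is the orthogonal projection onto the $S_B$-invariant functions, that is, the conditional expectation given the letters outside $B$. We have $P_\varnothing=1$, and $P_AP_B=P_BP_A=P_B$ whenever $A\subset B$. Define

$$\sigma(B)=\|f-P_Bf\|,\qquad \delta(g)=\|gf-f\|.$$

Thus $\sigma(B)$ is the distance from $f$ to the $S_B$-invariant functions. It increases with $B$, and $\sigma(V)^2=\operatorname{Var}(f)$. The triangle inequality gives

$$\delta(gg')\le\delta(g)+\delta(g'),\qquad \sigma(gB)\le\sigma(B)+\delta(g). \tag{4}$$

For the second bound, note that $gP_Bf$ is invariant under $gS_Bg^{-1}=S_{gB}$, so that $\sigma(gB)\le\|f-gf\|+\|gf-gP_Bf\|$.

### 2.2. Preliminary identities

Let $t_{mk}$ be the transposition of the vertices $m$ and $k$, with $t_{kk}$ the identity. For $B\subset V$ write $B_k=B\cap\{1,\dots,k\}$. For $k\in B$, set

$$d_k(B)=\|P_{B_{k-1}}f-P_{B_k}f\|,\qquad u_k(B)=\sum_{m\in B,\ m<k}(f-t_{mk}f).$$

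**LEMMA 2.1.** *For every $B\subset V$,*

$$\sigma(B)^2=\sum_{k\in B}d_k(B)^2, \tag{5}$$

*and, for every $k\in B$,*

$$|B_k|\,d_k(B)=\|P_{B_{k-1}}u_k(B)\|. \tag{6}$$

**PROOF.** Since the sets $B_k$ are nested, the operators $P_{B_{k-1}}-P_{B_k}$, $k\in B$, are mutually orthogonal projections. Their sum is $1-P_B$, which gives (5).

Each $g\in S_{B_k}$ can be written uniquely as $g't_{mk}$ with $g'\in S_{B_{k-1}}$ and $m\in B_k$, namely with $m=g^{-1}(k)$. Hence $|B_k|P_{B_k}=P_{B_{k-1}}\sum_{m\in B_k}t_{mk}$, and so

$$|B_k|\,(P_{B_{k-1}}-P_{B_k})f=P_{B_{k-1}}u_k(B).$$

Taking norms gives (6). $\square$

### 2.3. The block inequality

Let $1\le\ell<n$ and $N=\lceil n/\ell\rceil\ge2$. Cut $\{1,\dots,n\}$ into consecutive intervals $I_1,\dots,I_N$ of $\ell$ vertices each, except that $I_N$ may be shorter.

**PROPOSITION 2.2.** *We have*

$$\operatorname{Var}(f)\le9\sum_{j=2}^N\ \max_{i<j}\ \sigma(I_i\cup I_j)^2 .$$

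**PROOF.** Let $j\ge3$ and $k\in I_j$. Sorting the vertices $m<k$ by their blocks gives

$$u_k(V)=\sum_{i<j}u_k(I_i\cup I_j)-(j-2)\,u_k(I_j). \tag{7}$$

Apply $P_{V_{k-1}}$ to this identity. By (6), the left side then has norm $k\,d_k(V)$. For any $B$ containing $k$ we have $P_{V_{k-1}}=P_{V_{k-1}}P_{B_{k-1}}$, so (6) also gives $\|P_{V_{k-1}}u_k(B)\|\le|B|\,d_k(B)$. Therefore

$$k\,d_k(V)\le2\ell\sum_{i<j}d_k(I_i\cup I_j)+(j-2)\,\ell\,d_k(I_j).$$

Since $k\ge(j-1)\ell$, it follows that

$$d_k(V)\le\frac2{j-1}\sum_{i<j}d_k(I_i\cup I_j)+d_k(I_j).$$

Take the Euclidean norm over $k\in I_j$, and use the triangle inequality and (5):

$$\Big(\sum_{k\in I_j}d_k(V)^2\Big)^{1/2}\le\frac2{j-1}\sum_{i<j}\sigma(I_i\cup I_j)+\sigma(I_j)\le3\max_{i<j}\sigma(I_i\cup I_j).$$

This bounds the contribution of each block $I_j$, $j\ge3$, to $\operatorname{Var}(f)=\sum_{k\in V}d_k(V)^2$. For $k\in I_1\cup I_2$ we have $d_k(V)=d_k(I_1\cup I_2)$, so the first two blocks together contribute exactly $\sigma(I_1\cup I_2)^2$. $\square$

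### 2.4. Comparison with reversals on an interval

For an interval $J\subset\{1,\dots,n\}$, let $r_J$ be its reversal, which is the identity if $|J|\le1$.

**LEMMA 2.3.** *If $B$ is an interval with $b\ge2$ vertices, then*

$$\sigma(B)^2\le\frac8b\sum_{J\subset B}\delta(r_J)^2,$$

*where $J$ ranges over the subintervals of $B$ with at least two vertices.*

**PROOF.** By (5), (6) and the Cauchy–Schwarz inequality,

$$\sigma(B)^2\le\sum_{k\in B}\frac{\|u_k(B)\|^2}{|B_k|^2}\le\sum_{k\in B}\frac1{|B_k|}\sum_{m\in B,\ m<k}\delta(t_{mk})^2 .$$

The right side is a weighted sum over the $\binom b2$ pairs in $B$, with total weight $\sum_{s=1}^b(s-1)/s\le b-1$. Lemma 2.1, and hence this bound, holds equally for any other total order on $B$. Averaging over all orders gives every pair the same weight, which is at most $(b-1)/\binom b2=2/b$. Thus

$$\sigma(B)^2\le\frac2b\sum_{m,k\in B,\ m<k}\delta(t_{mk})^2. \tag{8}$$

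Now $t_{mk}=r_{[m,k]}\,r_{[m+1,k-1]}$, so (4) gives

$$\delta(t_{mk})^2\le2\delta(r_{[m,k]})^2+2\delta(r_{[m+1,k-1]})^2.$$

Insert this in (8). Each $J$ occurs once as $[m,k]$ and at most once as $[m+1,k-1]$. $\square$

Inequality (8) is the Poincaré inequality for random transpositions. Its sharp form is due to Diaconis and Shahshahani [5].

### 2.5. Proof of the upper bound in Theorem 1.1

Write $\mathcal E=\mathcal E(f,f)$, so that

$$\sum_{h=1}^L\sum_{x\in V}\delta(r_{x,h})^2=2nL\,\mathcal E. \tag{9}$$

We first choose the block length. Let $M=\lceil L/2\rceil$. There are at least $L/4$ integers $\ell$ with $M/2<\ell\le M$, and each satisfies $L/4<\ell<n$ and $2\ell-1\le L$. By (9), one of them also satisfies

$$\frac1n\sum_{x\in V}\delta(r_{x,2\ell-1})^2\le8\mathcal E. \tag{10}$$

Form the blocks $I_1,\dots,I_N$ with this $\ell$, and note that $N-1\le4n/L$.

Next we choose the position of the blocks. For $1\le i\le N-2$, let $w_i$ be the reversal of $I_i\cup I_{i+1}$, an interval of exactly $2\ell$ vertices. If the numbering of the cycle starts at a uniformly random vertex, then each $\delta(w_i)$ has mean at most $\sqrt{8\mathcal E}$, by (10). We may therefore fix the starting vertex so that

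$$\Delta:=\sum_{i=1}^{N-2}\delta(w_i)\le(N-2)\sqrt{8\mathcal E}. \tag{11}$$

This choice affects neither $\operatorname{Var}(f)$ nor $\mathcal E$.

For $i\le j-2$, the reversal $w_i$ maps $I_{i+1}\cup I_j$ onto $I_i\cup I_j$. By (4),

$$\sigma(I_i\cup I_j)\le\sigma(I_{i+1}\cup I_j)+\delta(w_i).$$

Chaining these bounds gives $\sigma(I_i\cup I_j)\le\sigma(I_{j-1}\cup I_j)+\Delta$ for all $i<j$. Proposition 2.2 now yields

$$\operatorname{Var}(f)\le18\sum_{j=2}^N\sigma(I_{j-1}\cup I_j)^2+18(N-1)\Delta^2. \tag{12}$$

Each interval $I_{j-1}\cup I_j$ has more than $\ell$ and at most $L+1$ vertices, and no vertex lies in more than two of these intervals. Lemma 2.3 and (9) therefore give

$$\sum_{j=2}^N\sigma(I_{j-1}\cup I_j)^2\le\frac8\ell\cdot2\cdot2nL\,\mathcal E\le128\,n\,\mathcal E.$$

By (11),

$$(N-1)\Delta^2\le8(N-1)^3\mathcal E\le512\,\frac{n^3}{L^3}\,\mathcal E.$$

Substituting these two estimates in (12) proves the upper bound in (2). $\square$

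### 2.6. Proof of the upper bound in Theorem 1.2

Let $K=\min\{n,(1-\theta)^{-1}\}$ and $L=\lfloor K\rfloor$. Then $1\le L\le n$ and $Z\le K\le2L$. For $h\le L$ we have $\theta^{h-1}\ge\theta^{\theta/(1-\theta)}\ge e^{-1}$, and hence $p_\theta(h)\ge1/(2eL)$. Comparing (1) with (3) gives $\tau_\theta(n)\le2e\,\tau(n,L)$. Since $n/L\le2\big(1\vee n(1-\theta)\big)$, the bound follows from Theorem 1.1. $\square$

## 3. Lower bounds

We use the two slow observables identified in [6] and [2]: the position of one letter, and the adjacency of two letters. It suffices to estimate the effect of a single reversal on each.

**LEMMA 3.1.** *For every $n\ge2$ there are nonconstant functions $\psi$ and $\chi$ such that, for all $x\in V$ and $1\le h\le n$,*

$$\|r_{x,h}\psi-\psi\|^2\le16\pi^2\,\frac{h^3}{n^3}\operatorname{Var}(\psi),\qquad \|r_{x,h}\chi-\chi\|^2\le\frac{12}n\operatorname{Var}(\chi).$$

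**PROOF.** Let $X$ be the position of a fixed letter, and let $\psi=\cos(2\pi X/n)$. Since $X$ is uniform on $V$, we have $\operatorname{Var}(\psi)\ge1/2$. The reversal $r_{x,h}$ moves the letter with probability at most $(h+1)/n\le2h/n$, and by a distance at most $h$ along the cycle. Thus

$$\|r_{x,h}\psi-\psi\|^2\le\frac{2h}n\Big(\frac{2\pi h}n\Big)^2,$$

which gives the first bound.

For $n\le3$, any nonconstant $\chi$ satisfies the second bound, because $\|r_{x,h}\chi-\chi\|^2\le4\operatorname{Var}(\chi)$. For $n\ge4$, let $\chi$ be the indicator that two fixed letters are adjacent. Its mean is $q=2/(n-1)\le2/3$, so $\operatorname{Var}(\chi)=q(1-q)\ge q/3$.

A reversal maps all but at most two edges of the cycle to edges, and the two letters occupy a given edge with probability $q/n$. Hence $\nu(\chi=1,\ r_{x,h}\chi=0)\le2q/n$. The event $\{\chi=0,\ r_{x,h}\chi=1\}$ has the same probability, since $\chi$ and $r_{x,h}\chi$ have the same mean. It follows that $\|r_{x,h}\chi-\chi\|^2\le4q/n\le(12/n)\operatorname{Var}(\chi)$. $\square$

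### 3.1. Proof of the lower bound in Theorem 1.1

By Lemma 3.1 and (1),

$$\mathcal E(\psi,\psi)\le8\pi^2\frac{L^3}{n^3}\operatorname{Var}(\psi),\qquad \mathcal E(\chi,\chi)\le\frac6n\operatorname{Var}(\chi).$$

These are the two lower bounds in (2). $\square$

### 3.2. Proof of the lower bound in Theorem 1.2

The function $\chi$ again gives $\tau_\theta(n)\ge n/6$. The law $p_\theta$ is that of a geometric variable conditioned to be at most $n$, and this conditioning can only decrease the third moment. Therefore

$$\sum_{h=1}^np_\theta(h)h^3\le\sum_{h=1}^\infty(1-\theta)\theta^{h-1}h^3=\frac{1+4\theta+\theta^2}{(1-\theta)^3}\le\frac6{(1-\theta)^3}.$$

Using $\psi$ in (3), we obtain $\tau_\theta(n)\ge[n(1-\theta)]^3/(48\pi^2)$. $\square$

## REFERENCES

[1] ALON, G., KOZMA, G. and PUDER, D. (2025). On the Aldous–Caputo spectral gap conjecture for hypergraphs. *Math. Proc. Cambridge Philos. Soc.* **179** 259–298.

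[2] CANCRINI, N., CAPUTO, P. and MARTINELLI, F. (2006). Relaxation time of $L$-reversal chains and other chromosome shuffles. *Ann. Appl. Probab.* **16** 1506–1527.

[3] CAPUTO, P. (2008). On the spectral gap of the Kac walk and other binary collision processes. *ALEA Lat. Am. J. Probab. Math. Stat.* **4** 205–222.

[4] CARLEN, E. A., CARVALHO, M. C. and LOSS, M. (2003). Determination of the spectral gap for Kac's master equation and related stochastic evolution. *Acta Math.* **191** 1–54.

[5] DIACONIS, P. and SHAHSHAHANI, M. (1981). Generating a random permutation with random transpositions. *Z. Wahrsch. Verw. Gebiete* **57** 159–179.

[6] DURRETT, R. (2003). Shuffling chromosomes. *J. Theoret. Probab.* **16** 725–750.

[7] LU, S. L. and YAU, H.-T. (1993). Spectral gap and logarithmic Sobolev inequality for Kawasaki and Glauber dynamics. *Comm. Math. Phys.* **156** 399–433.

[8] MORRIS, B. (2009). Improved mixing time bounds for the Thorp shuffle and $L$-reversal chain. *Ann. Probab.* **37** 453–477.
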